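\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\quadra}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[Windtree models with random squares and regular polygons]{Diffusion rate of windtree models with random squares and with regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scatter congruent parallel squares at random in the plane, without overlap and
at a fixed density, as in the original model of P. and T. Ehrenfest. We show
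that in every direction a particle travels a distance at most of order
$t^{2/3}$ in time $t$. The diffusion rate is thus at most that of the classical
periodic model. We then consider periodic models whose obstacle is a regular
$n$-gon. We compute their orbit closures and identify their diffusion rate with
a Lyapunov exponent that depends only on $n$. For odd $n$, this turns
Fougeron's question on the limit of these rates into a case of a conjecture of
Kontsevich and Zorich.
\end{abstract}

\maketitle

\section{Introduction.}

In 1912 P. and T. Ehrenfest \cite{Ehr} proposed to test kinetic theory on point
particles, the \emph{wind}, reflected by fixed congruent parallel squares, the
\emph{trees}, scattered at random in the plane. Hauge and Cohen \cite{HC}
predicted from a density expansion that, when the trees do not overlap, a
particle travels a distance of order $t^{1/2}$ in time $t$.

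Rigorous work on random trees has concentrated on limits in which the density
goes to zero. Gallavotti \cite{Gal} derived a linear Boltzmann equation. Lutsko
and T\'oth \cite{LT} obtained a Brownian limit in dimension three, on time
scales which grow as the density decreases. Much more is known for periodic
trees, whose billiard flow covers a linear flow on a compact translation
surface. The diffusion rate is $2/3$ for one rectangle per cell \cite{DHL}. It
was computed for symmetric right-angled obstacles in \cite{DZ}, and identified
with the top Lyapunov exponent of a stratum for several generic obstacles in
\cite{Fou}.

A random table has no compact quotient, and for non-overlapping squares at fixed
density we know of no earlier bound on the diffusion rate other than the
trivial bound $1$. Our main result is that disorder does not make the wind
faster than on the lattice. The trees are distributed according to a
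hard-square Gibbs measure, that is, a Poisson process conditioned on the
absence of overlap.

\begin{theorem*}
Take any translation invariant hard-square Gibbs measure, of any activity, and
any direction not parallel to the sides. The probability that a particle
reaches distance $R$ from its starting point before time $T$ is at most
$CT/R^{3/2}$. In particular the diffusion rate is almost surely at most $2/3$.
\end{theorem*}

This includes the diagonal direction considered by the Ehrenfests. The proof is
elementary. We bound the flux of trajectories that cross a strip of width $W$.
Crossings of strips were used by Kozma and Sidoravicius \cite{KS} to get a
bound in the opposite direction for the Lorentz mirror model. When the strip is
widened, a crossing trajectory may meet two new trees which send it back along
another crossing trajectory, run in reverse. Such a pair imitates a concave
right angle, whose slowing effect is described in \cite{HC} and \cite{Fou}.
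Since a wider strip can only lose flux, no other recollision has to be
estimated.\\

We then turn to a question of Fougeron \cite{Fou}: does the diffusion rate of
the periodic windtree with regular $n$-gons tend to the Brownian value $1/2$ as
the polygons approach a circle? For a lattice in general position (Definition
\ref{def:general}) we identify this rate.

\begin{theorem*}
Place regular $n$-gons on a lattice in general position. For all but countably
many sizes of the polygon, the diffusion rate in almost every direction is a
Lyapunov exponent $\lambda(n)\in(0,1)$ which depends only on $n$. For odd $n$
it is the second exponent of a non-hyperelliptic component of
$\mathcal H((n+1)^n)$. If $4$ does not divide $n$, then
$\lambda(n)>1/6-2/n^2$.
\end{theorem*}

In contrast, the rate tends to $0$ along the right-angled staircases of
\cite{DZ}. The proof follows the strategy of \cite{Fou}, which is to compute an
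orbit closure by Wright's cylinder deformations \cite{Wri}. See also
\cite{MW,AA,Holes} for other results on orbit closures of unfoldings. Here the
shape of the obstacle and the lattice are fixed, and the size is the only
parameter.

Both theorems stop short of the expected value $1/2$. We prove neither normal
diffusion for random squares nor $\lambda(n)\to1/2$. The last section explains
what is missing in each case.

\section{Windtree tables}

\subsection{Definition}

A \emph{windtree table} is the complement in $\R^2$ of a locally finite family
of disjoint convex polygons. A particle moves in it at constant speed and is
reflected elastically by the obstacles. Trajectories that hit a vertex are
discarded.

\begin{definition}
The \emph{diffusion rate} of a trajectory $q(t)$ is
$$\limsup_{t\to+\infty}\frac{\log|q(t)-q(0)|}{\log t}.$$
\end{definition}

\subsection{Random tables}

A \emph{forest} is a family of disjoint closed unit squares with horizontal and
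vertical sides. We identify a square with its center.

\begin{definition}
A probability measure $\mathbb P$ on forests is a \emph{hard-square Gibbs
measure} of activity $z>0$ if the following holds for every bounded Borel set
$B$. Given the squares centered outside $B$, the centers in $B$ form a Poisson
process of intensity $z$, conditioned on all squares being disjoint.
\end{definition}

We always assume that $\mathbb P$ is translation invariant. Conditioning on
disjointness can only increase the density of an allowed configuration. This
gives the following property, where $|B|$ is the area of $B$.
\begin{itemize}
\item[$(\ast)$] Given the squares centered outside $B$, the law of the centers
in $B$ is at least $z^2e^{-z|B|}$ times the Lebesgue measure on unordered pairs
of centers that create no overlap.
\end{itemize}
In the same way, the probability $\phi$ that the origin lies outside the
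squares is positive.

Fix a slope $\tau\in(0,\infty)$. After rescaling time, the four velocities are
$(\pm1,\pm\tau)$. We start the particle at the origin, condition the forest on
leaving the origin free, and choose the velocity uniformly. We write
$\mathbf P$ for the resulting probability. The billiard flow preserves Lebesgue
measure and $\mathbb P$ is translation invariant. Hence the forest seen from
the particle, together with the velocity, is a stationary process under
$\mathbf P$.

The \emph{density} of a random subset $A$ of a vertical line, whose law is
invariant under vertical translations, is $\mathbb E|A\cap[0,1]|$. The flow
from one vertical line to another preserves length and commutes with vertical
translations. By the mass transport principle it therefore preserves densities.

\subsection{Periodic tables}

Let $n\geq3$ and let $P$ be a convex equiangular $n$-gon containing the origin
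in its interior. If $n$ is even we assume $P=-P$. Regular polygons are the main
example, but the lengths of the sides will play no role. Given a lattice
$\Lambda$, we consider the table with obstacles $rP+\Lambda$, for those $r>0$
for which they are disjoint.

For a side $e$ of $P$, let $s_e$ be the linear reflection fixing the direction
of $e$. These reflections generate a dihedral group $G$, of order $2n$ if $n$
is odd and of order $n$ if $n$ is even. It contains $-I$ exactly when
$4\mid n$.

\begin{definition}\label{def:general}
The lattice $\Lambda$ is \emph{in general position} if no element of $G$ other
than $\pm I$ sends all lattice directions to lattice directions.
\end{definition}

Almost every lattice is in general position. When $8\nmid n$, so is $\Z^2$ for
all but countably many orientations of $P$.

\subsubsection{Associated translation surface}

For $g\in G$, the \emph{sheet} $X_g$ is the torus $\R^2/g\Lambda$ with the
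interior of the \emph{hole} $g(rP)$ removed. Glue the side $e$ of $X_g$ to the
side $e$ of $X_{gs_e}$ by translation. We obtain a compact translation surface
$X$, also written $X(r)$, whose linear flows lift the billiard flow.

The table has angle $\pi(n+2)/n$ at each vertex, and the reflections in two
consecutive sides generate $G$. So each vertex of $P$ gives one zero, and
$$X\in\mathcal H((n+1)^n)\ \text{ if $n$ is odd},\qquad
X\in\mathcal H(k^{2k})\ \text{ if } n=2k.$$

Let $\Sigma$ be the set of zeros. Let $\G$ be the graph whose vertices are the
sheets and whose edges are the glued sides. It is a complete bipartite graph
between rotations and reflections. Its edges are simple if $n$ is odd, and
double if $n$ is even. Since $X\setminus\Sigma$ consists of one-holed tori
glued along open segments, we have an exact sequence, with real coefficients,
\begin{equation}\label{eq:exact}
0\longrightarrow\bigoplus_{g\in G}H_1(X_g)\longrightarrow
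H_1(X\setminus\Sigma)\longrightarrow H_1(\G)\longrightarrow0.
\end{equation}
We identify $H_1(X\setminus\Sigma)$ with $H^1(X,\Sigma)$ by duality. Its
complexification is the tangent space of the stratum.

\subsubsection{Symmetries}

If $n$ is even, the map $z\mapsto-z$ on each sheet defines an involution
$\iota$ of $X$. It fixes three regular points in each sheet and exchanges the
zeros in pairs. If $4\mid n$, the maps $z\mapsto-z$ from $X_g$ to $X_{-g}$
define a second involution $\sigma$, which commutes with $\iota$ and fixes
every zero. Both have derivative $-I$.

Let $\LL_n$ be the locus of all surfaces obtained by deforming $X$ together
with these involutions. Its tangent space consists of the classes that are
anti-invariant under them. It depends only on $n$, since the space of tables is
connected. Explicitly:
\begin{itemize}
\item if $n$ is odd, $\LL_n$ is a component of $\mathcal H((n+1)^n)$, and it is
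not hyperelliptic because there are at least three zeros;
\item if $n=2k$ with $k$ odd, $\LL_n$ consists of the translation covers of the
surfaces in a component of $\quadra((2k)^k,-1^{6k})$;
\item if $n=2k$ with $k$ even, $\LL_n$ consists of $(\Z/2)^2$-covers of
surfaces in $\quadra((k-1)^k,-1^{3k})$.
\end{itemize}

The involution $\iota$ acts by $-1$ on each $H_1(X_g)$. On $\G$ it fixes the
vertices and exchanges parallel edges. Hence the $\iota$-anti-invariant part of
$H_1(\G)$ is spanned by the cycles of length two.

\section{Random windtree}\label{sec:random}

In this section constants depend only on $\mathbb P$ and $\tau$.

\subsection{Flux through a strip}

A \emph{crossing} of the strip $\{0\le x\le W\}$ is a piece of trajectory which
starts on $\{x=0\}$, moves to the right, and reaches $\{x=W\}$ before returning
to $\{x=0\}$. Let $p(W)$ be the density of the starting points of crossings,
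summed over the two initial velocities $(1,\pm\tau)$. The function $p$ is
non-increasing and at most $2$. It controls the abscissa $x(t)$ of the
particle.

\begin{lemma}\label{lem:flux}
For all $T,W>0$,
$$\mathbf P\Big(\max_{t\le T}|x(t)|\geq2W\Big)\le\frac{T\,p(W)}{2\phi W}.$$
\end{lemma}

\begin{proof}
Let $E$ be the set of states from which the particle moves to the right and
advances by $W$ before coming back to its current abscissa. By translation
invariance, $\mathbf P(E)=p(W)/(4\phi)$. By stationarity, the expected time
spent in $E$ during $[0,T]$ is $Tp(W)/(4\phi)$.

Suppose that $x(t_1)=2W$ for some $t_1\le T$. For $a\in(0,W)$, let $t_a$ be the
last time before $t_1$ at which $x=a$. Apart from the finitely many $a$ for
which $t_a$ is a collision time, the state at time $t_a$ is in $E$. Since
$|x'|=1$, the times $t_a$ form a set of measure at least $W$. By Markov's
inequality this case has probability at most $Tp(W)/(4\phi W)$.

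If $x(t_1)=-2W$, take for $a\in(-2W,-W)$ the first time at which $x=a$. The
state at that time belongs to $E$ once its velocity is reversed. Reversing the
velocity preserves $\mathbf P$, so the same bound holds.
\end{proof}

\subsection{Sending the wind back}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:loss}
There is $c>0$ such that for all $W>0$,
$$p(W+6)\le p(W)-c\,p(W)^3.$$
\end{lemma}

\begin{proof}
\emph{Arrival points.} Let $\omega_W$ be the forest made of the squares whose
left side has abscissa at most $W$. The crossings of $\{0\le x\le W\}$ depend
only on $\omega_W$. Continue each of them as a trajectory in $\omega_W$. It
moves to the right and all left sides are behind it, so it can only bounce on
horizontal sides. It thus reaches $\{x=W+1\}$ one unit of time later.

Let $A^+$ and $A^-$ be the sets of ordinates at which these \emph{extended
crossings} reach $\{x=W+1\}$, with velocity $(1,\tau)$ and $(1,-\tau)$
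respectively. Their densities add up to $p(W)$. We assume that $A=A^+$ has
density at least $p(W)/2$. In the other case one uses the mirror image of the
construction below.

Call $u\in A$ \emph{lost} if the corresponding crossing, continued in the whole
forest, does not extend to a crossing of $\{0\le x\le W+6\}$. The density of
lost points is at most $p(W)-p(W+6)$. We will bound it from below.

From now on we translate abscissae so that $\{x=W+1\}$ becomes $\{x=0\}$. The
forest $\omega_W$ then lies in $\{x\le0\}$. Put
$$\ell=\min(1,\tau),\qquad S=A\cap[0,\ell],\qquad
K=[-1,5]\times[-2-4\tau,\,2+4\tau].$$
Let $B$ be the set of centers of the unit squares that meet $K$ and whose left
side has abscissa greater than $-1$. A square centered outside $B$ either
belongs to $\omega_W$ or is disjoint from $K$. The set $S$ is determined by the
squares centered outside $B$.

\smallskip
\emph{A reflector made of two trees.} For parameters
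$$a\in[3,4],\qquad m\in[0,\ell],\qquad s\in[\tfrac12,1],\qquad \eta\in(0,1),$$
set $b=m+\tau a$ and consider the squares
$$Q_1=[a-\eta-1,\,a-\eta]\times[b,\,b+1],\qquad
Q_2=[a,\,a+1]\times[b-s,\,b-s+1].$$
They are separated by a gap of width $\eta$ and lie in $K\cap\{x\geq1\}$. So
they overlap neither each other nor any square centered outside $B$. The map
from $(a,m,s,\eta)$ to the pair of centers is injective with Jacobian $1$. By
$(\ast)$, given the squares outside $B$, the configurations in which $B$
contains exactly the centers of $Q_1$ and $Q_2$ have density at least
$z^2e^{-z|B|}$ in these parameters.

In such a configuration, let $\tau\eta<\delta<\ell/2$. Follow the ray leaving
$(0,m+\delta)$ with velocity $(1,\tau)$. It reaches height $b$ at abscissa
$a-\delta/\tau$. This point is on the lower side of $Q_1$, because
$\eta<\delta/\tau<1$. The ray then hits the left side of $Q_2$ at height
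$b-\delta$, because $\delta<s$. Finally it comes back to $(0,m-\delta)$ with
velocity $(-1,-\tau)$. By time reversal, the ray leaving $(0,m-\delta)$ comes
back to $(0,m+\delta)$.

Suppose now that $u$ and $u'=2m-u$ both belong to $S$, and that
$\eta<|u-u'|/(2\tau)$. The extended crossings ending at $u$ and $u'$ lie in
$\{x\le-1\}\cup K$ and in $\{x\le0\}$, so they are trajectories of the whole
forest. The particle arriving at $u$ is sent back through $u'$. It then runs
backwards along the extended crossing ending at $u'$, all the way to the left
side of the strip. Its abscissa never exceeds $4$, which is $W+5$ in the
original coordinates. Hence $u$ is lost.

\smallskip
\emph{Integration.} Fix $u\in S$ and integrate over the parameters, using
$dm=du'/2$. We get
\begin{equation}\label{eq:pairs}
\mathbb E\,\big|\{u\in S: u\text{ is lost}\}\big|\ \geq\
\frac{z^2e^{-z|B|}}{8\tau}\ \mathbb E\iint_{S\times S}|u-u'|\,du\,du'.
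\end{equation}
For every $u$ we have $\int_S|u-u'|\,du'\geq|S|^2/4$, the minimum being
attained by an interval centered at $u$. The double integral is therefore at
least $|S|^3/4$. By Jensen's inequality,
$\mathbb E|S|^3\geq(\ell\,p(W)/2)^3$. The left side of \eqref{eq:pairs} is at
most $\ell\,(p(W)-p(W+6))$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:random}
For every translation invariant hard-square Gibbs measure and every
$\tau\in(0,\infty)$, there is $C$ such that for all $T,R>0$,
$$\mathbf P\Big(\max_{t\le T}|q(t)|\geq R\Big)\le\frac{C\,T}{R^{3/2}}.$$
For almost every forest and almost every starting point,
$|q(t)-q(0)|=O(t^{2/3}\log t)$. In particular the diffusion rate is at most
$2/3$.
\end{theorem}

\begin{proof}
As long as $p(W+6)>0$, Lemma \ref{lem:loss} and the inequality
$(1-y)^{-2}\geq1+2y$ give
$$p(W+6)^{-2}\geq p(W)^{-2}+2c.$$
Hence $p(W)\le C_1W^{-1/2}$ for all $W>0$. Lemma \ref{lem:flux} then gives the
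required bound for the abscissa. Exchanging the axes turns $\mathbb P$ into
another translation invariant hard-square Gibbs measure, so the bound also
holds for the ordinate.

For $T=2^j$ and $R=j\,2^{2j/3}$ the probability is at most $Cj^{-3/2}$. The
Borel--Cantelli lemma gives the almost sure estimate for the trajectory from
the origin. Translation invariance and Fubini's theorem give it for almost
every starting point.
\end{proof}

\section{Lyapunov exponents}\label{sec:lyap}

We now come to periodic tables. The maps $z\mapsto g^{-1}z$ on the sheets $X_g$
define a continuous map $X\to\R^2/\Lambda$. Let $f_1,f_2\in H^1(X;\R)$ be the
pull-backs of $dx$ and $dy$. They are nonzero. Let $\gamma_t$ be an orbit
segment of length $t$ in $X$, closed up by a path of bounded length. The
displacement of the corresponding particle in the plane is
$$\big(\langle f_1,\gamma_t\rangle,\langle f_2,\gamma_t\rangle\big)+O(1).$$

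Such pairings are governed by the following statement. It combines
\cite[Theorem 2]{DHL}, the genericity theorems of \cite{CE} and
\cite[Lemma 1]{Fou}.

\begin{proposition}\label{prop:rate}
Let $X$ be a translation surface. Let $V$ be a continuous
$\SL(2,\R)$-invariant subbundle of the Hodge bundle over its orbit closure.
Assume that the Kontsevich--Zorich cocycle is strongly irreducible on $V$, with
top exponent $\lambda>0$. Let $f$ be a nonzero class in the fiber of $V$ at
$X$. Then for almost every direction and every point with infinite forward
orbit,
$$\limsup_{t\to+\infty}\frac{\log|\langle f,\gamma_t\rangle|}{\log t}=\lambda.$$
\end{proposition}

A nontrivial rotation of $G$ acts on $X$ by permuting the sheets. It fixes
$f_1$ and $f_2$, and multiplies the holomorphic form by a nontrivial root of
unity. Thus $f_1$ and $f_2$ lie in $H^1_0$, the symplectic complement of the
tautological plane. They are also anti-invariant under $\iota$ and invariant
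under $\sigma$, when these exist. They therefore lie in the bundle over $\LL_n$
given by
$$V_n=\begin{cases}
H^1_0&\text{if $n$ is odd},\\
\{c\in H^1_0:\iota^*c=-c\}&\text{if }n\equiv2\bmod4,\\
\{c\in H^1:\iota^*c=-c,\ \sigma^*c=c\}&\text{if }4\mid n.
\end{cases}$$
As usual we pass to a finite cover on which the involutions are marked. We
define $\lambda(n)$ as the top Lyapunov exponent of $V_n$.

It remains to show that the orbit closure is $\LL_n$ and that $V_n$ satisfies
the hypotheses of Proposition \ref{prop:rate}.

\section{Orbit closure}

\subsection{Some useful theorems}

By \cite{EM,EMM}, every $\GL^+(2,\R)$-orbit closure $\M$ is an affine invariant
submanifold, and a stratum contains only countably many of them. Locally $\M$
is a finite union of linear subspaces in period coordinates. Its tangent space
is the complexification of a real subspace $T\subset H_1(X\setminus\Sigma)$.

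Consider a connected family of surfaces whose periods are affine functions of
the parameters. The parameters for which the surface lies in $\M$ form,
locally, a finite union of affine subspaces. So if $\M$ contains an open piece
of the family, it contains all of it. For a one-parameter family, uncountably
many members are enough. This gives a variant of \cite[Lemma 3]{Fou}.

\begin{lemma}\label{lem:generic}
There is an affine invariant submanifold $\M\subset\LL_n$ which contains every
$X(r)$ and is its orbit closure for all but countably many $r$.
\end{lemma}

\begin{proof}
Some orbit closure is shared by uncountably many $X(r)$. Any such orbit closure
contains the whole family, so two of them contain each other and are equal.
Each of the countably many other orbit closures occurs for countably many $r$.
\end{proof}

Two parallel cylinders are \emph{$\M$-parallel} if they stay parallel on nearby
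surfaces of $\M$. Equivalently, intersection with their core curves defines
proportional linear forms on $T$.

\begin{theorem*}[Cylinder deformation theorem \cite{Wri}]
Let $C_1,\dots,C_m$ be a full equivalence class of $\M$-parallel cylinders,
with heights $h_i$ and consistently oriented core curves $\gamma_i$. Then
$\sum h_i\gamma_i\in T$.
\end{theorem*}

\subsection{Periodic windtree with an equiangular obstacle}

We assume that $\Lambda$ is in general position and prove the following.

\begin{proposition}\label{prop:closure}
The manifold $\M$ of Lemma \ref{lem:generic} is $\LL_n$.
\end{proposition}

To treat all cases together, we write $[g]=\{g,-g\}$ if $4\mid n$, and
$[g]=\{g\}$ otherwise. For a class $\gamma$ we write
$\hat\gamma=\gamma-\sigma\gamma$ if $4\mid n$, and $\hat\gamma=\gamma$
otherwise. When $4\mid n$, a cylinder and its image under $\sigma$ have the
same height, and they are $\M$-parallel because $\M\subset\LL_n$.

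\subsubsection{Corridors}

A \emph{corridor} is a cylinder whose trajectories stay in a single sheet.

\begin{lemma}\label{lem:corridor}
For every $g\in G$ and $\gamma\in H_1(X_g)$, we have $\hat\gamma\in T$.
\end{lemma}

\begin{proof}
A linear map which sends three lattice directions to lattice directions sends
all of them to lattice directions. By general position, we can thus choose
independent primitive vectors $v_1,v_2\in\Lambda$ such that $hv_i$ is not in a
lattice direction for any $h\in G\setminus\{\pm I\}$. Choose $r$ such that
$X(r)$ has orbit closure $\M$, and small enough that each sheet $X_g$ contains
a corridor with holonomy $gv_i$. The only corridors parallel to it are those of
the sheets in $[g]$, one in each.

We claim that no other cylinder is $\M$-parallel to it. The derivative of the
periods with respect to $r$ is tangent to $\M$, and it vanishes on the core of
a corridor. It suffices to show that it does not vanish on a closed trajectory
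that crosses a side.

Let $u$ be the direction of such a trajectory. Its holonomy is a sum of lattice
vectors, which do not depend on $r$, and of one term for each side crossed.
Suppose that it leaves $X_h$ through the point $hz$ of the side $e$, and let
$\nu_e$ be the outward unit normal of $P$ along $e$. The corresponding term is
$$hz-hs_ez=2\langle z,\nu_e\rangle\,h\nu_e=2r\,d_e\,h\nu_e,$$
where $d_e>0$ is the distance from the origin to the line of $e$ in $P$. The
trajectory is entering the hole, so $\langle h\nu_e,u\rangle<0$. The derivative
of the holonomy therefore has a negative component along $u$. This proves the
claim.

The cylinder deformation theorem gives the conclusion for the cores of the two
corridors, and these span $H_1(X_g)$.
\end{proof}

Fix $r$. Let $\F$ be the family of surfaces obtained from $X(r)$ by keeping the
holes and their gluings, and replacing each lattice $g\Lambda$ by an arbitrary
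lattice $\Lambda_g$. We require that the translates of each hole be disjoint,
and that $\Lambda_{-g}=\Lambda_g$ if $4\mid n$. This family is connected, since
any path of lattices becomes admissible after dilation. Its tangent directions
are those of Lemma \ref{lem:corridor}. Hence $\F\subset\M$. Transport along
$\F$ preserves $T$ and the sequence \eqref{eq:exact}.

\subsubsection{Cylinders through several sheets}

A direction $u$ orients each edge of $\G$ whose side is not parallel to $u$,
according to the way the flow crosses it. We discard the other edges. Call a
simple directed cycle $Z$ \emph{isolated} if
\begin{itemize}
\item the classes $[g]$ of its vertices are distinct, and
\item every remaining edge between sheets in these classes belongs to $Z$ or,
when $4\mid n$, to $\sigma Z$.
\end{itemize}

\begin{lemma}\label{lem:cycle}
Let $Z$ be isolated for some direction $u$. Then some surface of $\F$ has a
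cylinder $C$ whose core $\gamma$ follows $Z$, and whose $\M$-parallel class is
$\{C\}$, or $\{C,\sigma C\}$ if $4\mid n$. In particular $\hat\gamma\in T$.
\end{lemma}

\begin{proof}
Use coordinates in which $u$ points upwards, and let $D$ be the diameter of the
holes. Lifted to the plane, a passage of a vertical trajectory through $X_g$
goes from the hole at the origin to the hole at a vector of $\Lambda_g$. We
call this vector the \emph{jump} of the passage. It is nonzero because the hole
is convex.

For a closed vertical trajectory $\beta$, let $j_{[g]}(\beta)$ be the sum of
its jumps in the sheets of $[g]$. For a corridor in these sheets, let it be the
holonomy. The vector $j_{[g]}(\beta)$ is determined linearly by the
intersection numbers of $\beta$ with the classes of Lemma \ref{lem:corridor}.
So $\M$-parallel cylinders have proportional families $(j_{[g]})$.

In the classes $[g]$ not visited by $Z$, take a lattice whose nonzero vectors
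are longer than $3D$. Every jump there has positive height.

Next choose an interior point on each side crossed by $Z$. In a sheet $X_g$ of
$Z$, this gives a point $p$ where the cycle leaves the hole and a point $p'$
where it enters the hole. Let $w$ be the horizontal width of the hole and
$\alpha$ the horizontal component of $p-p'$. Then $|\alpha|<w$, and for a
generic choice of points $\alpha\neq0$. Say $\alpha>0$, the other case being
symmetric. Take for $\Lambda_g$ the lattice with basis
$$a_g=(\alpha,\,10D),\qquad a'_g=(\alpha-w,\,12D).$$
If $ij<0$, the horizontal component of $ia_g+ja'_g$ is at least $w$ in absolute
value, with equality only for $\pm(a_g-a'_g)$. If $ij\geq0$, its height is at
least $10D(|i|+|j|)$ in absolute value. It follows that the translates of the
hole are disjoint. The horizontal projections of the holes at $a_g$ and $a'_g$
cover that of the hole at the origin, and every other hole above it is higher.
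So every jump in $X_g$ is $a_g$ or $a'_g$, and likewise in $X_{-g}$ if
$4\mid n$.

The vertical ray from $p$ arrives at $p'+a_g$. These passages join into a
closed trajectory $\gamma$ following $Z$, which lies in a cylinder $C$.

Let $\beta$ be the core of a cylinder $\M$-parallel to $C$. It is not a
corridor, since $\gamma$ visits at least two classes. All jumps have positive
height, so $\beta$ visits only the classes visited by $Z$. In each of them its
total jump is a multiple of $a_g$, so it never uses the jump $a'_g$. Since $Z$
is isolated, $\beta$ runs around $Z$ or around $\sigma Z$. Applying $\sigma$
and reversing the orientation if necessary, we may assume that it runs around
$Z$.

Consider the points of one side of $Z$ whose trajectory makes one turn around
$Z$ with the jumps $a_g$. They form an intersection of intervals, hence an
interval. The return map on it is a translation, and it fixes a point of
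$\gamma$, so it is the identity. Thus this interval lies in $C$, and so does
$\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closure}]
\emph{Odd $n$.} Let $\zeta=e^{2i\pi/n}$ and rotate the table so that the
outward normals of $P$ are the $\zeta^j$. For $a,b\in\Z/n$, let $A_a$ and $B_b$
be the sheets of the maps $z\mapsto\zeta^{2a}z$ and
$z\mapsto-\zeta^{2b}\bar z$. They are joined by a single side, whose normal
pointing into $A_a$ is $\zeta^{a+b}$.

Put $m=(n-1)/2$ and $u=-\zeta^{a+b+m}$. Then
$$\langle u,\zeta^{a+b}\rangle=\langle u,\zeta^{a+b+2m}\rangle=\cos(\pi/n)>0,
\qquad\langle u,\zeta^{a+b+m}\rangle=-1.$$
So the cycle
$$Z_{a,b}:\quad B_b\to A_a\to B_{b+m}\to A_{a+m}\to B_b$$
is directed. It uses all four edges between its vertices, hence it is isolated.

Identify the $1$-chains of $\G$ with $\R^n\otimes\R^n$. Then $H_1(\G)$ is the
tensor square of the space of vectors with zero sum, and
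$Z_{a,b}=\pm(e_a-e_{a+m})\otimes(e_b-e_{b+m})$. Since $m$ generates $\Z/n$,
these cycles span $H_1(\G)$. By \eqref{eq:exact} and Lemmas \ref{lem:corridor}
and \ref{lem:cycle}, we get $T=H_1(X\setminus\Sigma)$.

\smallskip
\emph{Even $n$.} Consider the cycle of length two joining $X_g$ and $X_{gs_e}$
through the side $e$ and the opposite side. It is directed for $u=g\nu_e$. If
$4\nmid n$ it is clearly isolated. If $4\mid n$, the edges joining $g$ to
$-gs_e$, and $-g$ to $gs_e$, come from the sides perpendicular to $e$. These
are parallel to $u$, so the cycle is again isolated.

The cylinder $C$ given by Lemma \ref{lem:cycle} is preserved by $\iota$,
because $\iota C$ is $\M$-parallel to $C$ and lies in the same sheets. So its
core satisfies $\iota\gamma=-\gamma$. By \eqref{eq:exact}, these cores and the
spaces $H_1(X_g)$ span the $\iota$-anti-invariant part of
$H_1(X\setminus\Sigma)$. Therefore $T$ contains $\hat\gamma$ for every
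$\iota$-anti-invariant class $\gamma$. These classes form the tangent space of
$\LL_n$.

\smallskip
In both cases $\M\subset\LL_n$ has full dimension, so $\M=\LL_n$.
\end{proof}

\subsubsection{Irreducibility}

\begin{lemma}\label{lem:irred}
The Kontsevich--Zorich cocycle is strongly irreducible on $V_n$, and
$0<\lambda(n)<1$.
\end{lemma}

\begin{proof}
We show that the algebraic hull of the cocycle on $V_n$ is the full symplectic
group. This gives strong irreducibility. It also excludes zero exponents by
\cite{Fil}, while $\lambda(n)<1$ holds by \cite{For}.

If $4\nmid n$, then $V_n$ is the complement of the tautological plane in the
absolute part of the tangent bundle of $\LL_n$. On this bundle the hull is the
symplectic group by \cite[Theorem 1.2]{EFW}.

If $4\mid n$, then $V_n$ is a flat subbundle which does not contain the
tautological plane. By \cite[Theorem 1.1]{EFW}, its hull is the Zariski closure
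of the monodromy. View $V_n$ in $H_1(X)$ by duality. Let $\gamma$ be the core
of one of the cylinders $C$ used above, either a corridor or a cylinder through
two sheets, and put $\delta=\gamma+\sigma\gamma\in V_n$. A simultaneous full
twist in $C$ and $\sigma C$ is a loop in $\LL_n$. It acts on $V_n$ by the
transvection
$$v\longmapsto v\pm\tfrac12\langle v,\delta\rangle\,\delta.$$

The vectors $\delta$ span $V_n$, since the cores $\gamma$ span the
$\iota$-anti-invariant homology. The two corridor vectors of a class $[g]$ have
nonzero intersection. A cylinder through two sheets has a nonzero jump in each,
so its vector intersects a corridor vector of each of the two classes. Since
$\G$ is connected, the vectors $\delta$ cannot be split into two orthogonal
families.

The Lie algebra generated by the maps $v\mapsto\langle v,\delta\rangle\delta$
therefore acts irreducibly on $V_n$. An irreducible Lie algebra generated by
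such maps is $\mathfrak{sp}(V_n)$, by \cite[Lemme 5.11]{Del}.
\end{proof}

Propositions \ref{prop:rate} and \ref{prop:closure} and Lemmas
\ref{lem:generic} and \ref{lem:irred} now give the following.

\begin{theorem}\label{thm:periodic}
Let $P$ be a convex equiangular $n$-gon, centrally symmetric if $n$ is even,
and let $\Lambda$ be a lattice in general position. For all but countably many
$r$, the orbit closure of $X(r)$ is $\LL_n$. For these $r$ and almost every
direction, every trajectory among the obstacles $rP+\Lambda$ that does not hit
a vertex has diffusion rate $\lambda(n)$.
\end{theorem}

\section{Some estimates}

We first bound $\lambda(n)$ from below by the average of the exponents.

\begin{corollary}
If $n$ is odd then $\lambda(n)>\frac16-\frac2{n^2}$. If $n\equiv2\bmod4$ then
$\lambda(n)>\frac16$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1]{EKZ}, the sum of the non-negative exponents of a component
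of $\mathcal H(m_1,\dots,m_s)$ is at least
$\frac1{12}\sum\frac{m_i(m_i+2)}{m_i+1}$. For odd $n$, the bundle $V_n$ carries
the $n(n+1)/2$ non-negative exponents other than $1$. Hence
$$\lambda(n)\geq\frac{n+3}{6(n+2)}-\frac2{n(n+1)}>\frac16-\frac2{n^2}.$$

By \cite[Theorem 2]{EKZ}, the sum of the non-negative exponents of the
anti-invariant bundle over a component of $\quadra(d_1,\dots,d_s)$ is at least
$$\frac1{24}\sum_i\frac{d_i(d_i+4)}{d_i+2}+\frac14\sum_{d_i\text{ odd}}\frac1{d_i+2}.$$
For $\quadra((2k)^k,-1^{6k})$ this exceeds $k^2/12+3k/4$. There are
$(k^2+3k)/2$ such exponents, one of which is the tautological exponent $1$. For
$n=2k$ with $k\geq3$ odd we get
$$\lambda(n)\geq\frac{k^2+9k-12}{6(k^2+3k-2)}>\frac16.\qedhere$$
\end{proof}

Kontsevich and Zorich \cite{KZ} conjectured that the second exponent of
non-hyperelliptic components tends to $1/2$ as the genus grows. By Theorem
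\ref{thm:periodic}, for odd $n$ and lattices in general position, Fougeron's
question is equivalent to this conjecture for the components $\LL_n$. The
answer is also the same for equiangular polygons approaching any other convex
shape. We have not proved this limit.\\

For random squares, the exponent $2/3$ comes from one step. In
\eqref{eq:pairs}, the factor $|u-u'|$ is the price of the gap between the two
trees. We bounded the integral as if the set $S$ of arrival points were a
single interval. If the expectation in \eqref{eq:pairs} were at least a
constant times $p(W)^2$, the same argument would give $p(W)=O(1/W)$ and a
diffusion rate at most $1/2$. We expect $S$ to be spread out enough for this,
but we have not been able to prove it.

\end{document}
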